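\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\def \ZZ {\mathbb Z}
\def \EE {\mathbb E}
\def \bP {\mathbb P}
\def \vphi {\varphi}
\def \eps {\varepsilon}

\title{Nearly optimal toric spines via Pl\"unnecke's Inequality and exponential clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s(m,d)$ be the smallest fraction of the vertices of the discrete torus
$\ZZ_m^d$ whose removal destroys all topologically nontrivial cycles. Alon and
Klartag proved that $s(m,d)\le 2\pi\sqrt d/m$, and Alon later reduced this to
$O(\log d/m)$. We show that as $m$ and $d$ tend to infinity,
$s(m,d)=\frac12(1-d^{-\theta/m})$ with $2-o(1)\le\theta\le 3+o(1)$, and that
$\theta=2+o(1)$ whenever $m=o(\log d)$. In the latter range this gives the
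asymptotic size of the smallest spine together with the exponent of the second
order term. For $m\gg\log d$ it places that size between $1-o(1)$ and
$3/2+o(1)$ times $m^{d-1}\ln d$. The lower bound combines a greedy matching in
the cube with the inequalities of Pl\"unnecke and of Loomis and Whitney. The
upper bounds come from a race between exponential clocks, followed, in the sharp
case, by a coloring argument.
\end{abstract}

\section{Introduction}

For $m\ge 3$, let $G_1=(C_m^d)_1$ be the graph on $\ZZ_m^d$ in which $x$ is
joined to $x\pm e_k$ for $1\le k\le d$. Every walk in $G_1$ lifts to a walk in
$\ZZ^d$, and a closed walk is {\em nontrivial} if its lift is not closed. A
{\em vertex spine} is a set of vertices meeting all nontrivial cycles or,
equivalently, all nontrivial closed walks. We denote the smallest size of a
vertex spine by $s(m,d)\,m^d$.

The cycles parallel to the first axis show that $s(m,d)\ge 1/m$. Bollob\'as,
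Kindler, Leader and O'Donnell \cite{BKLO} obtained an upper bound of order
$d^{\log_2(3/2)}/m$. Alon and Klartag \cite{AK} proved that
$s(m,d)\le 2\pi\sqrt d/m$, using random shifts of a set with a small boundary,
an idea related to the work of Raz \cite{Ra} and of Kindler, O'Donnell, Rao and
Wigderson \cite{KORW}. The best published estimate we know of is due to Alon
\cite{Al}, who showed that $s(m,d)=O(\log d/m)$.

There is also the simple bound $s(m,d)\le 1/2$. To see it, split the vertices
according to the parity of the number of their zero coordinates, and delete the
smaller class. The set of zero coordinates is then constant on each remaining
component. Our first result limits how far below $1/2$ one can go.

\begin{theo}
\label{t1}
For all $m\ge 3$ and $d\ge 1$,
$$
s(m,d)\ge\frac12\left(1-\Big(\frac{\ln (2d)}{d}\Big)^{1/\lceil m/2\rceil}\right).
$$
\end{theo}

In particular, if $m=o(\log d)$ then the smallest vertex spine has
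$(1/2-o(1))m^d$ vertices. The next theorem is an upper bound of the same shape.

\begin{theo}
\label{t2}
For all $m\ge 18$ and $d\ge 3$,
$$
s(m,d)\le\frac12\left(1-\big(e^{12}\,d\ln d\big)^{-3/(m-8)}\right).
$$
\end{theo}

Thus, as $d\to\infty$, the value of $s(m,d)$ is determined up to a factor of
$3/2+o(1)$ uniformly in $m$, and it tends to $1/2$ if and only if $m=o(\log d)$.
If $d\to\infty$ and $m/\log d\to\infty$, the two theorems give
\begin{equation}
\label{e1}
(1-o(1))\frac{\ln d}{m}\le s(m,d)\le\Big(\frac32+o(1)\Big)\frac{\ln d}{m}.
\end{equation}

Up to lower order terms, the two bounds are $\frac12(1-d^{-2/m})$ and
$\frac12(1-d^{-3/m})$. Our main result shows that below the threshold
$m\approx\log d$ the correct exponent is the first one.

\begin{theo}
\label{t3}
If $m\to\infty$ and $m=o(\log d)$, then
$$
s(m,d)=\frac12-d^{-(2+o(1))/m}.
$$
\end{theo}

We have not been able to close the gap between $2$ and $3$ when $m$ is of order
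$\log d$ or larger. In particular, the constant in (\ref{e1}) remains open.

The lower bound is proved in Section 2. It rests on an isoperimetric inequality
for the components left by a spine. A deleted vertex may lie on the boundary of
many components, so we first shrink the components until their boundaries are
disjoint. The upper bounds are proved in Section 3. There every vertex selects a
label by a race between exponential clocks, and we keep one side of the
bipartite graph $G_1$ together with vertices of the other side at which the race
is won by a clear margin. For Theorem \ref{t3} we use a margin which is too
small to prevent all conflicts, and show that the remaining conflicts form a
graph of small chromatic number.

In \cite{AK} a nontrivial cycle is described as one whose projection to some
coordinate covers $C_m$. Cycles that are nontrivial in our sense have this
property, while each component left by our spines misses a residue in every
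coordinate. The three theorems therefore hold under either definition.

\section{The lower bound}

For a set $W$ of vertices in a graph, $W^+$ denotes the union of $W$ and the set
of its neighbors. In this section we put
$$
r=\lceil m/2\rceil,\qquad q=\Big(\frac{d}{\ln(2d)}\Big)^{1/r}.
$$

\subsection{An isoperimetric inequality}

We use two classical results. Pl\"unnecke's Inequality (\cite{Pl}, see \cite{Pe}
for a short proof) states that if $W,Y$ are finite nonempty sets in an abelian
group and $|W+Y|=\alpha|W|$, then some nonempty $X\subset W$ satisfies
$|X+rY|\le\alpha^r|X|$, where $rY$ is the sum of $r$ copies of $Y$. The
Loomis--Whitney Inequality \cite{LW} states that if $F\subset\ZZ^d$ is finite
and nonempty, and $F_k$ is its image under deletion of the $k$-th coordinate,
then $\prod_k|F_k|\ge|F|^{d-1}$.

\begin{lemma}
\label{l4}
If $W\subset\ZZ^d$ is finite and no two of its points are congruent modulo $m$,
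then $|W^+|\ge q|W|$.
\end{lemma}

\noindent
{\bf Proof:}\, We may assume that $W$ is nonempty. Let
$Y=\{0,\pm e_1,\ldots,\pm e_d\}$, so that $W^+=W+Y$, and let $\alpha$ and $X$ be
as in Pl\"unnecke's Inequality. For each $x\in X$ and each $k$, join the points
$x+re_k$ and $x+(r-m)e_k$ by an edge. This gives $d|X|$ distinct edges. The set
$U$ of their endpoints is contained in $X+rY$, since $m-r\le r$.

The two ends of an edge differ by $me_k$, and hence lie in the same congruence
class of $U$ modulo $m$. Let $F$ be such a class. As $U$ is a union of $2d$
translates of $X$, we have $|F|\le 2d$. The edges of $F$ on a line in direction
$k$ form disjoint paths, so $F$ has at most $|F|-|F_k|$ edges in that direction.
Using $1-y\le\ln(1/y)$ and the Loomis--Whitney Inequality, the number of edges
in $F$ is at most
$$
|F|\sum_{k=1}^d\Big(1-\frac{|F_k|}{|F|}\Big)
\le|F|\sum_{k=1}^d\ln\frac{|F|}{|F_k|}\le|F|\ln|F|\le|F|\ln(2d).
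$$
Summing over the classes gives $d|X|\le|U|\ln(2d)\le\alpha^r|X|\ln(2d)$, that
is, $\alpha\ge q$. $\Box$

\subsection{Separating the components}

The following lemma produces disjoint boundaries in the cube. We then pass from
the torus to the cube by writing each coordinate as a sum of many bits.

\begin{lemma}
\label{l5}
Let $S$ be a set of vertices of the cube $\{0,1\}^n$. There is a set
$I\subset\{0,1\}^n-S$ with $|I|\ge 2^n-2|S|$ such that the sets $(I\cap C)^+$,
where $C$ ranges over the connected components of $\{0,1\}^n-S$, are pairwise
disjoint.
\end{lemma}

\noindent
{\bf Proof:}\, Put $V=\{0,1\}^n-S$. We build a matching between $S$ and $V$ in
$n$ rounds. In round $k$ we add all edges in direction $k$ that join an
unmatched vertex of $S$ to an unmatched vertex of $V$. These edges are disjoint.
We claim that after each round the following holds.

\begin{quote}
$(*)$ If $x\in S$ is matched to $z$, then every unmatched neighbor of $x$ in $V$
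lies in the component of $z$.
\end{quote}

Assume that $(*)$ holds before round $k$. It remains true for the old pairs, so
let $x\in S$ be matched in round $k$ to $z=x+e_k$, with addition modulo $2$. Let
$y\in V$ be a neighbor of $x$ which is still unmatched after this round. The
vertex $w=y+e_k$ is adjacent to both $y$ and $z$. If $w\in V$ we are done. If
$w\in S$, then $w$ was matched before round $k$, as otherwise it would now be
matched to $y$. Before round $k$ both $y$ and $z$ were unmatched, so by $(*)$
both lie in the component of the partner of $w$. This proves the claim.

Let $I$ consist of the vertices of $V$ that are unmatched at the end. Then
$|I|\ge|V|-|S|$, and every neighbor of $I$ in $S$ is matched. By $(*)$, two
vertices of $I$ with a common neighbor in $S$ lie in the same component. The
same is clearly true if they are adjacent or have a common neighbor in $V$.
$\Box$
\vspace{0.4cm}

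\noindent
{\bf Proof of Theorem \ref{t1}:}\, Let $S$ be a vertex spine of size
$\sigma m^d$. We keep $m,d$ fixed and let an auxiliary integer $M$ tend to
infinity. Put $n=Md$, split the coordinates of $\{0,1\}^n$ into $d$ blocks of
size $M$, and let $\pi:\{0,1\}^n\to\ZZ^d$ record the sums of the blocks. Let
$S'$ be the set of all $z$ for which $\pi(z)\bmod m$ lies in $S$. A sum of $M$
random bits is asymptotically uniform modulo $m$, and hence
$|S'|=(\sigma+o(1))2^n$.

Apply Lemma \ref{l5} to $S'$, and remove from the resulting set $I$ all points
in which some block sum differs from $M/2$ by more than $M^{2/3}$. By
Chebyshev's Inequality we still have $|I|\ge(1-2\sigma-o(1))2^n$.

Fix a component $C$ of $\{0,1\}^n-S'$. No two distinct points of $\pi(C)$ are
congruent modulo $m$, since a path in $C$ between their preimages would give a
nontrivial closed walk avoiding $S$. For $x\in\ZZ^d$, let $g(x)$ and $g^+(x)$ be
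the numbers of points of $I\cap C$ and of $(I\cap C)^+$, respectively, in
$\pi^{-1}(x)$. Suppose that $g(y)>0$ and that $x$ is adjacent to $y$. Each point
of $\pi^{-1}(y)$ has at least $M/2-M^{2/3}$ neighbors in $\pi^{-1}(x)$, and each
point of $\pi^{-1}(x)$ has at most $M/2+M^{2/3}+1$ neighbors in $\pi^{-1}(y)$.
Therefore
$$
g^+(x)\ge\eta\, g(y),\qquad\mbox{where}\quad
\eta=\frac{M/2-M^{2/3}}{M/2+M^{2/3}+1}=1-o(1).
$$
This also holds for $x=y$. Lemma \ref{l4} applies to the level sets
$W_t=\{x:g(x)\ge t\}$, $t=1,2,\ldots$, and gives
$$
|(I\cap C)^+|\ge\eta\sum_x\max_{y\in\{x\}^+}g(y)
=\eta\sum_{t\ge1}|W_t^+|\ge\eta q\sum_{t\ge1}|W_t|=\eta q\,|I\cap C|.
$$
The sets $(I\cap C)^+$ are disjoint, so summing over $C$ yields
$2^n\ge\eta q|I|$. Letting $M\to\infty$ we get $1-2\sigma\le 1/q$, as required.
$\Box$
\vspace{0.4cm}

\noindent
{\bf Remark:}\, The random shifts of \cite{AK} turn a set $W$ into a spine of
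expected density $1-|W|/|W^+|$. If $W$ lies in a box of side $m-2$, then by
Lemma \ref{l4} this is at least $1-1/q$, which is $(2-o(1))\ln d/m$ in the range
of (\ref{e1}). So no choice of such a set gives Theorem \ref{t2}.

\section{The upper bounds}

\subsection{Exponential clocks}

Races between exponential clocks are a standard way to produce random
partitions, see, e.g., \cite{BNS} and \cite{MPX}. They are also used in the
recent work of Novaga and Song \cite{NS} on tiles of small surface area. We need
the following version.

Let $m_0$ be even, $4\le m_0\le m$. Suppose we are given functions
$h_c:\ZZ_{m_0}\to\{0,1,\ldots,D\}$, indexed by $c\in\ZZ_Q$. We assume that each
$h_c$ attains the value $D$ and changes by at most $1$ along every edge of the
cycle, and that at every point at least one of the functions vanishes. A
{\em label} is a vector $u\in\ZZ_Q^d$. Fix a real $N>1$, and for
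$x\in\ZZ_{m_0}^d$ define
$$
H_u(x)=\sum_{k=1}^d h_{u_k}(x_k),\qquad Z(x)=\sum_u N^{-H_u(x)},\qquad
p_x(u)=\frac{N^{-H_u(x)}}{Z(x)}.
$$
Under the distribution $p_x$ the coordinates of $u$ are independent, and
\begin{equation}
\label{e2}
\bP(u_k=c)=\frac{N^{-h_c(x_k)}}{\sum_{c'}N^{-h_{c'}(x_k)}}\le N^{-h_c(x_k)}.
\end{equation}
A label $u$ is {\em safe} at $x$ if $h_{u_k}(x_k)\le D-2$ for all $k$. Note that
the torus $\ZZ_{m_0}^d$ is bipartite, with sides of equal size.

\begin{lemma}
\label{l6}
Let $I$ be a subset of one side of $\ZZ_{m_0}^d$. Suppose that each $x\in I$ is
assigned a label which is safe at $x$, and that any two vertices of $I$ with a
common neighbor have the same label. Then $s(m,d)\le\frac12-|I|/m_0^d$.
\end{lemma}

\noindent
{\bf Proof:}\, Let $S$ be obtained by removing $I$ from the side that contains
it. A component of the complement of $S$ is either a single vertex, or consists
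of vertices of $I$ with a common label $v$ together with their neighbors. In the
second case all its vertices $y$ satisfy $h_{v_k}(y_k)\le D-1$ for every $k$.
Thus each component misses a residue in every coordinate.

Map $\ZZ_m^d$ onto $\ZZ_{m_0}^d$ by applying $t\mapsto\min(t,m_0-1)$,
$0\le t<m$, in each coordinate. Adjacent vertices are sent to equal or adjacent
ones. Hence, after deleting the preimage of any translate of $S$, each component
again misses a residue in every coordinate, and so this preimage is a vertex
spine. Its average density over all translates is
$|S|/m_0^d=\frac12-|I|/m_0^d$. $\Box$
\vspace{0.4cm}

Now let $E_u$, $u\in\ZZ_Q^d$, be independent exponential random variables of
mean $1$. The {\em score} of $u$ at $x$ is
$$
L_u(x)=-H_u(x)-\log_N E_u.
$$
The {\em winner} at $x$ is the label of highest score, which is almost surely
unique. Along an edge of the torus each score changes by $-1$, $0$ or $1$.

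\begin{lemma}
\label{l7}
The winner at $x$ has distribution $p_x$. Moreover, for every label $v$ and all
numbers $g_u\ge0$,
$$
\bP\big(L_v(x)>L_u(x)+g_u\ \mbox{ for all } u\ne v\big)
\ge\frac{p_x(v)}{\sum_u p_x(u)N^{g_u}}.
$$
\end{lemma}

\noindent
{\bf Proof:}\, The variables $T_u=N^{-L_u(x)}$ are independent and exponential,
with rates $w_u=N^{-H_u(x)}$. The event in question says that $T_u>N^{g_u}T_v$
for all $u\ne v$, and its probability is
$$
\int_0^\infty w_ve^{-w_vt}\prod_{u\ne v}e^{-w_uN^{g_u}t}\,dt
=\frac{w_v}{w_v+\sum_{u\ne v}w_uN^{g_u}}.
$$
Both assertions follow. $\Box$

\subsection{Three arcs}

The margin that a winner needs is governed by the largest change in the
difference of two scores along an edge. This change is $2$ only if one score
goes up while the other goes down. In the next construction this is unlikely
to happen in any of the $d$ directions.
\vspace{0.3cm}

\noindent
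{\bf Proof of Theorem \ref{t2}:}\, Let $a=2\lfloor m/6\rfloor\ge6$ and put
$$
m_0=3a,\qquad Q=3,\qquad D=a,\qquad N=(d\ln d)^{1/(a-1)},\qquad
\delta=dN^{-(a-1)}=\frac1{\ln d}\le1.
$$
For $c\in\ZZ_3$, let $h_c(t)$ be the distance in the cycle from $t$ to the arc
$A_c=\{ca,ca+1,\ldots,(c+1)a\}$. On $A_c$ we have
\begin{equation}
\label{e3}
h_c=0\qquad\mbox{and}\qquad h_{c-1}+h_{c+1}=a.
\end{equation}
Call a vertex $x$ {\em good} if its winner is safe at $x$ and is also the winner
at all neighbors of $x$. Two good vertices with a common neighbor have the same
winner.

Say that labels $u,v$ {\em clash} at $x$ if there are $k$ and $c$ with
$x_k\in A_c$ and $\{u_k,v_k\}=\{c-1,c+1\}$. Put $g_x(u,v)=2$ if they clash and
$g_x(u,v)=1$ otherwise. Every edge of the cycle lies in some arc $A_c$, on which
$h_c$ is constant. Hence $L_v-L_u$ changes by at most $g_x(u,v)$ when we move
from $x$ to a neighbor. By Lemma \ref{l7},
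$$
\bP(x\mbox{ is good})\ge\sum_{v\ \mathrm{safe\ at}\ x}\frac{p_x(v)}{\rho_x(v)},
\qquad\mbox{where}\quad \rho_x(v)=\sum_u p_x(u)N^{g_x(u,v)}.
$$
Choose $x$ uniformly, and then choose $u$ and $v$ independently according to
$p_x$. By Cauchy--Schwarz, the expected fraction $\beta$ of good vertices
satisfies
\begin{equation}
\label{e4}
\beta\ge\frac{\bP(v\mbox{ is safe at }x)^2}{\EE\,N^{g_x(u,v)}}.
\end{equation}

The denominator in (\ref{e2}) is at least the number of arcs containing $x_k$.
By (\ref{e3}), a given coordinate therefore causes a clash with probability at
most $2N^{-a}$, and $u,v$ clash with probability at most $2\delta/N$. Since
$1-1/N\le\ln N$ and $\ln\ln d\le\frac12\ln d$,
$$
\EE\,N^{g_x(u,v)}\le N\big(1+2\delta(1-1/N)\big)\le N^{1+2\delta}
\le Ne^{3/(a-1)}.
$$
There are nine pairs $(c,t)$ with $h_c(t)\ge a-1$. By (\ref{e2}), the
probability that $v$ is not safe at $x$ is thus at most
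$9\delta/m_0\le3/a\le1/2$. As $(1-y)^2\ge e^{-3y}$ for $0\le y\le1/2$, the
numerator in (\ref{e4}) is at least $e^{-9/a}$. Altogether
$\beta\ge(e^{12}d\ln d)^{-1/(a-1)}$.

Fix an outcome with at least $\beta m_0^d$ good vertices. One side of the torus
contains at least half of them, and Lemma \ref{l6} gives
$s(m,d)\le\frac12(1-\beta)$. The theorem follows, since $a-1\ge(m-8)/3$. $\Box$

\subsection{Many arcs}

In the last proof the depth $D$ was a third of the length of the cycle. To
bring it close to one half we use many short arcs. Opposite changes of two
scores can then no longer be avoided, but we can confine them to edges along
which very few of the leading scores change at all.

Fix an integer $n\ge3$ and put
$$
Q=2n+1,\qquad K=2n^2,\qquad R=2K+3.
$$
Let $b\ge2R+4$ be even, and let
$$
a=nb,\qquad m_0=Qa,\qquad D=n(a-b)=n(n-1)b,\qquad N=d^{1/(D-4)}.
$$
Throughout this subsection we assume that $m_0\le m$ and $N\ge\max(Q,8)$.

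Call the edge $\{t,t+1\}$ of the cycle $\ZZ_{m_0}$ {\em rising} if $t\bmod a$
lies in $[0,b)$, {\em falling} if it lies in $[a-b,a)$, and {\em mixed}
otherwise. Define $h(t)=0$ for $0\le t\le a$. From $a$ to $(n+1)a$, let $h$
increase by $1$ along every edge that is not falling. From $(n+1)a$ to $m_0$,
let it decrease by $1$ along every edge that is not rising. Along all other
edges $h$ is constant. Then $h((n+1)a)=D$ and $h(m_0)=0$, so $h$ is a function
on $\ZZ_{m_0}$. Also, $h\ge b$ on $[a+b,m_0-b]$. The functions $h_c(t)=h(t-ca)$,
$c\in\ZZ_Q$, satisfy the assumptions of Section 3.1 and have two further
properties.

\begin{itemize}
\item[(P1)] Along an edge that is not mixed, the increments of the functions
$h_c$ either all lie in $\{0,1\}$ or all lie in $\{0,-1\}$.
\item[(P2)] The mixed edges form $Q$ vertex disjoint paths $[ca+b,(c+1)a-b]$. On
the path with index $c$, the function $h_c$ vanishes and all the others are at
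least $b$.
\end{itemize}

For a vertex $x$ and an integer $i$, define
$$
\lambda(x)=\lfloor\log_N Z(x)\rfloor,\qquad
J_i(x)=\{u:L_u(x)\ge\lambda(x)-i\}.
$$
We now call $x$ {\em good} if the following hold, where $v$ is the winner at $x$.
\begin{itemize}
\item[(G1)] $L_v(x)>L_u(x)+1$ for all $u\ne v$.
\item[(G2)] $v$ is safe at $x$.
\item[(G3)] $v\in J_1(x)$.
\item[(G4)] $|J_R(x)|\le N^{R+3}$.
\item[(G5)] For every $k$, at most $K$ labels $u\in J_R(x)$ satisfy
$h_{u_k}(x_k)\ge b$.
\end{itemize}

\begin{lemma}
\label{l8}
Every vertex is good with probability at least $1/(2N)$.
\end{lemma}

\noindent
{\bf Proof:}\, By Lemma \ref{l7}, (G1) holds with probability at least $1/N$. As
$N\ge8$, it suffices to show that each of the other four conditions fails with
probability at most $N^{-2}$.

The winner has distribution $p_x$, so by (\ref{e2}), (G2) fails with probability
at most $dQN^{-(D-1)}\le N^{-2}$.

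The minimum of the variables $N^{-L_u(x)}$ is exponential with rate
$Z(x)\ge N^{\lambda(x)}$. Hence (G3) fails with probability
$\exp(-Z(x)N^{1-\lambda(x)})\le e^{-N}\le N^{-2}$.

The events $\{u\in J_R(x)\}$ are independent, and
$$
\bP(u\in J_R(x))=\bP\big(E_u\le N^{R-\lambda(x)-H_u(x)}\big)\le N^{R+1}p_x(u).
$$
The bound for (G4) follows from Markov's Inequality. For a fixed $k$, the sum of
these probabilities over all $u$ with $h_{u_k}(x_k)\ge b$ is, by (\ref{e2}), at
most $N^{R+1}QN^{-b}\le N^{-b/2}$. The probability that $K$ or more of the
corresponding events occur is therefore at most $N^{-bK/2}\le N^{-D}$. Thus (G5)
fails with probability at most $dN^{-D}=N^{-4}$. $\Box$
\vspace{0.4cm}

Good vertices with a common neighbor may have different winners. The next lemma
separates all such pairs using a number of colors which is only polylogarithmic
in $N$. Put
$$
B=\lceil 2^KK(R+4)\ln N\rceil.
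$$

\begin{lemma}
\label{l9}
For any values of the clocks, the good vertices can be colored with at most
$6(2B+1)^{2K+1}$ colors so that any two good vertices of the same color that
have a common neighbor have the same winner.
\end{lemma}

\noindent
{\bf Proof:}\, Let $J$ be a set of at most $N^{R+3}$ labels. Call a vector in
$\{-1,0,1\}^J$ {\em sparse} if it has at most $K$ nonzero entries. There are
$\chi_1,\ldots,\chi_B\in\{-1,1\}^J$ such that every sparse vector agrees on its
support with some $\chi_j$. This is the well known construction of
$K$-independent families \cite{KS}: there are at most
$(2|J|+1)^K<N^{K(R+4)}$ sparse vectors, and $B$ random sign vectors miss a given
one with probability at most $e^{-B/2^K}\le N^{-K(R+4)}$. Fix such a list for
every $J$.

For $1\le k\le d$ and $0\le t<m_0$, consider the vector
\begin{equation}
\label{e5}
\big(h_{u_k}(t+1)-h_{u_k}(t)\big)_{u\in J}.
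\end{equation}
If the edge $\{t,t+1\}$ is mixed and this vector is sparse, let $\gamma_J(k,t)$
be the least $j\in\{1,\ldots,B\}$ for which $\chi_j$ agrees with it on its
support. Otherwise put $\gamma_J(k,t)=0$. Representing coordinates by
$0,1,\ldots,m_0-1$, define
$$
\vphi_J(x)=\sum_{k=1}^d\ \sum_{0\le t<x_k}\gamma_J(k,t)\pmod{2B+1}.
$$
Let $\tau(x)$ be the parity of the number of pairs $(k,t)$ with $0\le t<x_k$ for
which $\{t,t+1\}$ is mixed. The cycle has an even number $Q(a-2b)$ of mixed
edges, so a step in the torus changes $\tau$ exactly when it uses a mixed edge.
The color of a good vertex $x$ is
$$
\big(\tau(x),\ \lambda(x)\bmod3,\ \vphi_{J_1(x)}(x),\ldots,
\vphi_{J_{2K+1}(x)}(x)\big).
$$
It is well defined by (G4), and the number of colors is as claimed.

Suppose that $x,x'$ are good, have the same color, are joined by a path of two
steps, and have winners $v\ne v'$. We derive a contradiction in three stages.

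First, by (G1), the difference $L_{v'}-L_v$ increases by more than $2$ from $x$
to $x'$. In each step it changes by an integer not exceeding $2$. So it
increases by $2$ in one step and by at least $1$ in the other. By (P1) the
former step uses a mixed edge, and since $\tau(x)=\tau(x')$, so does the latter.
In the former step $L_{v'}$ goes up and $L_v$ goes down, and in the latter at
least one of these two things happens. Hence there is a label $w\in\{v,v'\}$
such that
\begin{equation}
\label{e6}
H_w\mbox{ changes by the same nonzero amount in both steps.}
\end{equation}

Second, we find an index $i$ with $J_i(x)=J_i(x')$. Each step changes $Z$ by a
factor of at most $N$, so $|\lambda(x)-\lambda(x')|\le2$. The equality of the
colors then gives $\lambda(x)=\lambda(x')$; call this number $\lambda$. If a
step is in direction $k$, then its edge lies on the mixed path containing $x_k$.
This is true even when both steps have the same direction. By (P2) and (G5),
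each step therefore changes the scores of at most $K$ labels of $J_R(x)$. A
change of one score by $1$ alters the truth of the inequality $L_u\ge\lambda-i$
for exactly one integer $i$. So there is some $i\in\{1,\ldots,2K+1\}$ for which
$J_i(x)$ and $J_i(x')$ contain the same labels of $J_R(x)$. A label outside
$J_R(x)$ has score less than $\lambda-R+2=\lambda-(2K+1)$ at both $x$ and $x'$,
and belongs to neither set. Thus $J_i(x)=J_i(x')$. Denote this set by $J$. By
(G3) it contains both $v$ and $v'$.

Finally, the vector (\ref{e5}) of each of the two steps is sparse, as
$J\subset J_R(x)$. Let $j,j'\in\{1,\ldots,B\}$ be the corresponding values of
$\gamma_J$, and let $\eps,\eps'\in\{-1,1\}$ be the amounts by which the steps
change their coordinates. The edge $\{m_0-1,0\}$ is not mixed, so
$$
0\equiv\vphi_J(x')-\vphi_J(x)\equiv\eps j+\eps'j'\pmod{2B+1}.
$$
This forces $j'=j$ and $\eps'=-\eps$. But then $H_w$, which changes in both
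steps, changes by $\eps\chi_j(w)$ in one and by $-\eps\chi_j(w)$ in the other,
contradicting (\ref{e6}). $\Box$
\vspace{0.4cm}

\noindent
{\bf Proof of Theorem \ref{t3}:}\, Theorem \ref{t1} gives
$\frac12-s(m,d)\le d^{-(2-o(1))/m}$.

For the opposite inequality, fix $n\ge3$ and let $b$ be the largest even integer
with $(2n+1)nb\le m$. Then $b\to\infty$ and
$$
N=d^{(\kappa+o(1))/m}\to\infty,\qquad\mbox{where}\quad\kappa=\frac{2n+1}{n-1},
$$
so the assumptions of this subsection eventually hold. By Lemma \ref{l8} we can
fix the clocks so that at least $m_0^d/(2N)$ vertices are good. Split the good
vertices according to their color and their side of the torus, and let $I$ be
the largest class. By Lemma \ref{l9} and (G2), Lemma \ref{l6} applies to $I$,
with each vertex labeled by its winner. As $K$ is fixed and $B=O(\ln N)$, we
obtain
$$
\frac12-s(m,d)\ge\frac{1}{24N(2B+1)^{2K+1}}=N^{-1-o(1)}=d^{-(\kappa+o(1))/m}.
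$$
Taking $n$ large brings $\kappa$ arbitrarily close to $2$, completing the proof.
$\Box$
\vspace{0.4cm}

\noindent
{\bf Remarks:}
\begin{itemize}
\item
Passing to one color class costs a factor that is negligible only when $N$ is
large. This is why Theorem \ref{t3} requires $m=o(\log d)$. It would be
interesting to decide whether the lower bound in (\ref{e1}) is also tight, or
whether the exponent changes when $m$ passes $\log d$.
\item
For fixed $m$, Theorem \ref{t1} shows that $s(m,d)$ tends to $1/2$ at a
polynomial rate in $d$. Our bounds do not determine the exact exponent in this
case.
\end{itemize}

\end{document}
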